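\documentclass{amsart}
\usepackage{amssymb, amsmath, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Finiteness fails for the Steklov spectrum]{Orbifold homeomorphism finiteness fails for the Steklov spectrum}
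\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Keywords:} Orbifold, Steklov problem, spectral geometry, finiteness theorem.}
\thanks{{\it 2020 Mathematics Subject Classification:} Primary 58J53; Secondary 57R18, 58J50.}


\begin{abstract}
For each $n\geq 3$ we construct a single sequence of real numbers that occurs as the Steklov spectrum of a smooth Riemannian metric on every compact connected $n$-dimensional orbifold whose boundary is a nonsingular torus. In particular, the Steklov spectrum does not detect interior orbifold singularities in any such dimension. It also follows that a Steklov isospectral collection with uniformly bounded sectional curvature can contain infinitely many orbifold homeomorphism types, in contrast with the theorems of Brooks--Perry--Petersen, Proctor and Harvey for the Laplace spectrum. The proof places a given orbifold at the end of a long cylinder and cancels its effect on all eigenvalues at once. This is done by adjusting the Fourier coefficients, chiefly their phases, of a small perturbation of the cylinder.
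\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

A finiteness theorem asserts that certain geometric data leave only finitely many possibilities for the topology of a space. Cheeger \cite{Ch} proved such a theorem for closed manifolds with bounded sectional curvature, diameter bounded above and volume bounded below. Grove, Petersen and Wu \cite{GPW} dispensed with the upper curvature bound, and Perelman's stability theorem (see \cite{K}) gives their homeomorphism finiteness in every dimension. Brooks, Perry and Petersen \cite{BPP} then observed that the Laplace spectrum can replace the bounds on diameter and volume.

These results have been carried over to orbifolds. Stanhope \cite{St} bounded the diameter and the isotropy groups of Laplace isospectral orbifolds under a lower curvature bound. Proctor \cite{Pr} proved that Laplace isospectral orbifolds with a common lower bound on sectional curvature and only isolated singular points fall into finitely many orbifold homeomorphism types. Harvey \cite{H} removed the restriction on the singular set.

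Two questions lie behind this work. Does a spectrum restrict the topology of an orbifold to finitely many types? And does it tell whether there are any singular points at all? For the Laplacian on closed connected orbifolds, the first question without a curvature hypothesis and the second question (see \cite{GGK}) are open in general, and we do not settle them. We answer both for the Steklov spectrum, that is, the spectrum of the Dirichlet-to-Neumann operator of a compact orbifold with boundary. Its study on orbifolds was begun by Arias-Marco, Dryden, Gordon, Hassannezhad, Ray and Stanhope \cite{ADGHRS}. Both answers are negative, because one Steklov spectrum is compatible with every interior.

\begin{theorem}\label{intro-main}
Let $n\geq 3$ and $\ve>0$. There are a flat torus $\T$ of dimension $n-1$, a sequence $\Sigma$ and a constant $C$ with the following property. Let $X$ be any compact connected Riemannian $n$-orbifold whose boundary has a neighborhood isometric to a product of an interval with $\T$. Then the cylinder $W=[0,1]\times\T$ has a smooth Riemannian metric such that
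\begin{enumerate}
\item near each end the metric is the product of an interval with $\T$,
\item $|\sec|\leq\ve$ on $W$, and the volume and diameter of $W$ are at most $C$,
\item the orbifold obtained by attaching $W$ to $X$ along one end has Steklov spectrum $\Sigma$, counted with multiplicity.
\end{enumerate}
\end{theorem}

The metric on $X$ is not changed, and attaching $W$ does not change the diffeomorphism type.

\begin{corollary}\label{intro-all}
Let $n\geq3$. Every compact connected smooth $n$-orbifold whose boundary is a torus containing no singular points has a Riemannian metric with Steklov spectrum $\Sigma$. In particular, there are connected orbifolds with interior singular points that are Steklov isospectral to connected manifolds.
\end{corollary}

The last statement answers Open Question 8.18 in the survey of Colbois, Girouard, Gordon and Sher \cite{CGGS} negatively in all dimensions $n\geq 3$. In dimension two, a flat cone and a disk already give a negative answer \cite{ADGHRS}; that example reflects the conformal invariance of the two-dimensional problem. Theorem~\ref{intro-main} also shows that for $n\geq3$ the Steklov spectrum determines neither the volume, nor orientability, nor the fundamental group. Finally, the Steklov analogues of the finiteness theorems above are false, even with curvature bounded on both sides.

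\begin{corollary}\label{intro-infinite}
For each $n\geq3$ there is a constant $C$ such that the compact connected $n$-orbifolds with Steklov spectrum $\Sigma$ and $|\sec|\leq C$ include
\begin{enumerate}
\item manifolds with arbitrarily large first Betti number,
\item orbifolds with only isolated singular points, and with arbitrarily many of them,
\item orbifolds of volume at most $C$ with isotropy groups of arbitrarily large order.
\end{enumerate}
Each of these collections contains infinitely many orbifold homeomorphism types.
\end{corollary}

It has long been known that the \emph{asymptotics} of the Steklov spectrum depend only on a neighborhood of the boundary; see \cite{GPPS} and \cite{CGH}. As is pointed out in \cite{ADGHRS}, much less is known about what the full spectrum says about the interior. In the other direction, Jammes \cite{J} prescribed any \emph{finite} part of the spectrum on any manifold of dimension at least three. Exactly isospectral examples have come from algebraic structure. They include the Sunada and torus action examples of Gordon, Herbrich and Webb \cite{GHW}, the orbifolds of \cite{ADGHRS}, and the recent convex plane domains of Hu, Shi and Tang \cite{HST}. Here we match infinitely many eigenvalues exactly, on spaces that have nothing in common away from the boundary. The boundary itself is smooth in all our examples. We do not answer the companion question \cite[Open Question 8.17]{CGGS} on singular points in the boundary.

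The idea of the proof is as follows. On a long flat cylinder over $\T$, the Steklov eigenvalues come in pairs near the lengths $|k|$ of the frequencies $\pm k$ of $\T$. We perturb the cylinder by a function containing every frequency. The gap in the pair near $|k|$ is governed to first order by the modulus of the Fourier coefficient at $2k$. The mean of the pair does not move to first order, and to second order it depends only on the moduli of the coefficients. However, the perturbation scatters a little of each mode into the two lowest modes $\pm v$. These travel down the cylinder to a fixed obstacle that mixes them. The mean therefore feels the difference between the phases of the coefficients at $k+v$ and $k-v$, and this gives one more control for each pair. We arrange that every control dominates its own equation, and apply the Poincar\'e--Miranda theorem on a Hilbert cube. The separation of moduli from phases is reminiscent of the isospectral tori of Hill's operator \cite{MT}. The other tools, a Schur complement and a Born series, are standard in perturbation theory.

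Section~\ref{background} fixes notation and collects background material. Section~\ref{collars} constructs the family of metrics on the cylinder. In Section~\ref{reduction} we reduce each pair of eigenvalues to a $2\times2$ matrix, and in Section~\ref{dependence} we find how this matrix depends on the parameters, uniformly over all pairs. Section~\ref{infinitetypes} contains the proofs of the theorem and its corollaries.

\section{Background}\label{background}

\subsection{The Steklov problem on orbifolds}

We refer to \cite{ADGHRS} for Riemannian orbifolds with boundary and their Steklov problem. Let $\mathcal O$ be compact and connected. Its Dirichlet-to-Neumann operator $\cN$ sends a function on $\partial \mathcal O$ to the outward normal derivative of its harmonic extension. Equivalently, $\ip{\cN f}{f}$ is the least Dirichlet energy of an extension of $f$. The \emph{Steklov spectrum} $0=\mu_0<\mu_1\leq\mu_2\leq\cdots$ is the spectrum of $\cN$. Singular points will play no role in the analysis, because we use nothing about $X$ beyond this variational description.

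\subsection{Flat tori and cylinders}

Put $m=n-1\geq2$. A flat $m$-torus $\T$ has a lattice of frequencies $\Lambda\subset\R^m$. The functions $\vp_l(x)=e^{il\cdot x}$, $l\in\Lambda$, form an orthonormal basis of $L^2(\T)$ for the normalized measure. We write $f_l$ for Fourier coefficients, $D$ for the operator with $D\vp_l=|l|\vp_l$, and $L^2_0$ for the functions of mean zero. An operator is \emph{real} if it commutes with complex conjugation.

\begin{lemma}\label{lattice}
There are a lattice $\Lambda$, a vector $v\in\Lambda$ with $|v|=1$, and constants $c_0\in(0,1)$ and $N$ such that
\begin{enumerate}
\item $|k|\geq7$ for all $k\in\Lambda\setminus\Z v$,
\item $\big||k|-|l|\big|\geq c_0|l|^{-N}$ for all nonzero $k,l\in\Lambda$ with $k\neq\pm l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider quadratic forms $Q$ on $\Z^m$ close to $\operatorname{diag}(1,100,\dots,100)$. If $k\neq\pm l$, then $Q(k)-Q(l)$ is a nonzero linear form in the entries of $Q$ with integer coefficients. So the set of $Q$ for which it is smaller than $(|k|+|l|)^{-2m-1}$ in absolute value has measure $O((|k|+|l|)^{-2m-1})$. These bounds are summable over pairs $(k,l)$. By the Borel--Cantelli lemma, almost every $Q$ satisfies $|Q(k)-Q(l)|\geq c(|k|+|l|)^{-2m-1}$ for some $c>0$ and all $k\neq\pm l$. Take such a $Q$ as the squared norm, scaled so that the first basis vector $v$ has length one. Then (1) holds. Part (2) is trivial when $|k|\geq2|l|$, and otherwise follows with $N=2m+2$.
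\end{proof}

We fix this torus. The nonzero frequencies of length less than $7$ are the vectors $\pm jv$ with $1\leq j\leq6$. For $k\neq0$ let
\[
I_k=\big\{\lambda\in\R:\ |\lambda-|k||\leq \tfrac13c_0|k|^{-N}\big\}.
\]
These intervals are disjoint, except that $I_k=I_{-k}$. Moreover,
\begin{equation}\label{gap}
\big|\lambda-|l|\big|\geq\tfrac23c_0|l|^{-N}\qquad\text{for }\lambda\in I_k\text{ and }l\neq0,\pm k.
\end{equation}

For a smooth function $V(t,x)>-1$ on a cylinder over $\T$, set
\[
g_V=(1+V)^{\frac{n-3}{n-2}}\,dt^2+(1+V)^{-\frac1{n-2}}\,|dx|^2 .
\]
The Dirichlet energy of $g_V$ is $\iint\big((1+V)^{-1}|\partial_tu|^2+|\nabla_xu|^2\big)\,dx\,dt$. Thus $u$ is harmonic exactly when the function $J=(1+V)^{-1}\partial_tu$ satisfies $\partial_tJ=D^2u$. Where $V=0$, we can write for $l\neq0$
\begin{equation}\label{waves}
J_l=\alpha_l+\beta_l,\qquad |l|u_l=\beta_l-\alpha_l,
\end{equation}
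with $\alpha_l(t)$ a multiple of $e^{-|l|t}$ and $\beta_l(t)$ a multiple of $e^{|l|t}$. If the boundary lies at $t=0$, the Steklov condition $-J=\lambda u$ for these modes reads
\begin{equation}\label{steklov}
(\lambda-|l|)\,\alpha_l(0)=(\lambda+|l|)\,\beta_l(0).
\end{equation}

\subsection{Caps and reflection operators}

\begin{definition}
A \emph{cap} is a compact connected Riemannian $n$-orbifold whose boundary has a neighborhood isometric to a product of an interval with $\T$. If $\cN$ is its Dirichlet-to-Neumann operator, then $\widetilde\cN=D^{-1/2}\cN D^{-1/2}$ is bounded and nonnegative on $L^2_0$. The \emph{reflection operator} of the cap is $R=(\widetilde\cN-1)(\widetilde\cN+1)^{-1}$.
\end{definition}

The operator $R$ is real and self-adjoint, and $\|R\|\leq1$. Suppose the cap is attached to a cylinder at $t=T$, with $V=0$ near $T$. A harmonic function on the cylinder extends harmonically to the cap if and only if $J(T)=-\cN u(T)$. By \eqref{waves}, this means that
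\begin{equation}\label{reflect}
J_0(T)=0\qquad\text{and}\qquad D^{-1/2}\beta(T)=R\,D^{-1/2}\alpha(T).
\end{equation}
It follows that placing a flat cylinder of length $L$ in front of a cap replaces $R$ by $e^{-LD}Re^{-LD}$. Whatever the cap, the new Dirichlet-to-Neumann operator $\cN'$ satisfies
\begin{equation}\label{sandwich}
\tanh(L)\,D\leq\cN'\leq\coth(L)\,D .
\end{equation}
For the lower bound, discard the energy on the cap. For the upper bound, use only extensions that are constant on the cap.

\subsection{The Poincar\'e--Miranda theorem}

We need the following version of the theorem in \cite{Mi}.

\begin{lemma}\label{miranda}
Let $\cP=\prod_i[a_i,b_i]$ be a countable product of compact intervals, with the product topology. Let $G_i\colon\cP\to\R$ be continuous functions such that $G_i<0$ on the face $p_i=a_i$ and $G_i>0$ on the face $p_i=b_i$. Then the $G_i$ have a common zero.
\end{lemma}

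\begin{proof}
Send $p$ to the point whose $i$th coordinate is the point of $[a_i,b_i]$ nearest to $p_i-G_i(p)$. This map is continuous, so it has a fixed point by the Schauder--Tychonoff theorem. The sign conditions keep the fixed point off every face. Hence every $G_i$ vanishes there.
\end{proof}

\section{A family of collars}\label{collars}

We begin with the fixed obstacle that mixes the modes $\pm v$.

\begin{lemma}\label{obstacle}
There are a metric on $Y=[0,1]\times\T$, equal to the product metric near both ends and as close to it in $C^\infty$ as we please, and a real self-adjoint operator $R_*$ on $L^2_0$ with the following properties.
\begin{enumerate}
\item The numbers $\ip{R_*\vp_v}{\vp_v}$ and $-\ip{R_*\vp_v}{\vp_{-v}}$ are real and positive.
\item For every cap $X$ and every $L\geq1$, the reflection operator of the cap $Y\cup([0,L]\times\T)\cup X$ differs from $R_*$ by at most $Ce^{-2L}$ in norm, where $C$ is absolute.
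\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\zeta\in C_c^\infty(0,1)$, nonnegative and not identically zero. Give $Y$ the metric $g_V$ with $(1+V)^{-1}=1+\eta\zeta(t)(1-2\cos(2v\cdot x))$, where $\eta>0$ is small. Let $\cN_*$ be the Dirichlet-to-Neumann operator of $Y$ followed by a half-infinite flat cylinder, and define $\widetilde\cN_*$ and $R_*$ from it as for a cap.

To first order in $\eta$, the least energy is obtained by evaluating the new energy on the old minimizer $e^{-tD}f$. Thus $\widetilde\cN_*=1+\eta N_1+O(\eta^2)$ in norm, where
\[
\ip{N_1\vp_v}{\vp_v}=-\ip{N_1\vp_v}{\vp_{-v}}=\int\zeta(t)e^{-2t}\,dt>0 .
\]
So $R_*=\frac\eta2N_1+O(\eta^2)$. The two matrix entries in (1) are real because $R_*$ is real and commutes with $x\mapsto-x$. This gives (1) for small $\eta$.

Let $\cN$ belong to the cap in (2). By \eqref{sandwich} and the variational description, $\tanh(L)\widetilde\cN_*\leq\widetilde\cN\leq\coth(L)\widetilde\cN_*$. Since $R=1-2(\widetilde\cN+1)^{-1}$ is monotone in $\widetilde\cN$, both $R$ and $R_*$ lie between the two operators obtained from these bounds. Their difference has norm at most $2(\coth^2L-1)$.
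\end{proof}

Fix $Y$, and set
\[
R_0=e^{-D}R_*e^{-D},\qquad p_0=\ip{R_0\vp_v}{\vp_v}>0,\qquad q_0=-\ip{R_0\vp_v}{\vp_{-v}}>0 .
\]

Next fix $\chi\in C_c^\infty(0,1)$ with $\chi\geq0$ and $\int\chi=1$. For $\xi\in\Lambda\setminus\{0\}$ and $r=|\xi|$, define
\[
\chi_\xi(t)=re^{-\sqrt r}\,\chi\big(r(t-1-r^{-1/2})\big).
\]
This function is supported where $r^{-1/2}\leq t-1\leq2r^{-1/2}$. Thus higher frequencies will be placed slightly nearer the boundary. The functions $e^{-2it}$, $2\leq i\leq5$, are linearly independent, so we can also fix real $\upsilon_2,\dots,\upsilon_5\in C_c^\infty(3,4)$ with
\begin{equation}\label{dual}
-\frac i2\int\upsilon_j(t)e^{-2it}\,dt=\begin{cases}1,&i=j,\\0,&i\neq j,\end{cases}\qquad 2\leq i,j\leq5 .
\end{equation}
Here, and only here, $i$ denotes an integer index.

The construction has one small parameter $h=e^{-T}$. From now on, constants $c,C>0$ and those implied by $O(\cdot)$ depend only on the choices made so far. They never depend on $h$, on the frequency $k$, on the cap $X$, or on the parameters introduced next. We always assume that $h$ is small enough.

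\begin{definition}
Let $\cP$ be the product of intervals with the following coordinates:
\begin{center}
\begin{tabular}{lll}
$c_k=c_{-k}$ & for $|k|\geq6$, & $0\leq c_k\leq\pi$,\\
$\tau_j$ & for $j=2,3,4,5$, & $|\tau_j|\leq h^{8.5}$,\\
$\delta$, & & $|\delta|\leq h^{5.5}$,\\
$\rho_{2k}=\rho_{-2k}$ & for $k\neq0$, & $|\rho_{2k}|\leq h^{2.8}|k|^{-n-1}$.
\end{tabular}
\end{center}
We put $\rho_\xi=0$ for $\xi\notin2\Lambda$. The \emph{center} of $\cP$ is the point where every $c_k$ is $\pi/2$ and all other coordinates vanish.
\end{definition}

Each pair $\pm k$ thus has two coordinates. The coordinate $\rho_{2k}$ will control the gap between its two eigenvalues. Their mean will be controlled by $\delta$ if $|k|=1$, by $\tau_{|k|}$ if $2\leq|k|\leq5$, and by $c_k$ otherwise.

The $c_k$ determine an odd function $\theta\colon\Lambda\to\R$ such that
\begin{equation}\label{phases}
\theta_\xi=0\ \text{ for }|\xi|\leq6,\qquad\theta_{k+v}-\theta_{k-v}=c_k\ \text{ for }|k|\geq6 .
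\end{equation}
On the line $\Z v$, these equations define $\theta$ recursively. Every other line $k+\Z v$ is distinct from its negative. On one line of each such pair, we set $\theta=0$ at two consecutive points, chosen once and for all, and solve \eqref{phases} in both directions. We then extend $\theta$ by oddness, which is consistent because $c_{-k}=c_k$. Each $\theta_\xi$ is a linear function of finitely many $c_k$.

Now put $V=F+U$, where
\[
F(t,x)=h^3\sum_{\xi\neq0}(1+\rho_\xi)e^{i\theta_\xi}\chi_\xi(t)\vp_\xi(x),\qquad U(t)=\sum_{j=2}^5\tau_j\upsilon_j(t).
\]
The function $V$ is real, smooth and supported in $1\leq t\leq4$. It is $O(h^3)$ in each $C^q$ norm, and in the uniform norm it depends continuously on the point of $\cP$. At $t=1+d$, only frequencies with $\sqrt r\geq1/d$ contribute to $F$. Hence
\begin{equation}\label{weight}
|V|\leq Ch^3\omega,\qquad\text{where }\ \omega(t)=\exp\Big(-\frac1{2(t-1)}\Big),\quad1<t\leq4 .
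\end{equation}

Given a cap $X$ and a point of $\cP$, we glue the following pieces in order:
\[
\mathcal O=([0,T]\times\T,\,g_V)\ \cup\ ([0,1+\delta]\times\T)\ \cup\ Y\ \cup\ ([0,5T]\times\T)\ \cup\ X .
\]
The second and fourth pieces are flat, and the first four together form the cylinder $W$. Let $R$ be the reflection operator of everything beyond $t=T$. By Lemma~\ref{obstacle},
\[
R=e^{-(1+\delta)D}\big(R_*+O(h^{10})\big)e^{-(1+\delta)D},
\]
where the error is independent of $\delta$. Therefore $R$ is continuous in $\delta$, and
\begin{equation}\label{Rclose}
\|R-R_0\|\leq Ch^{5.5},\qquad\ip{(R-R_0)\vp_v}{\vp_v}=(e^{-2\delta}-1)p_0+O(h^{10}).
\end{equation}
The cap $X$ enters the rest of the proof only through $R$.

\begin{lemma}\label{counting}
The nonzero Steklov eigenvalues of $\mathcal O$ all lie in the intervals $I_k$. Each interval contains exactly two of them, counted with multiplicity.
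\end{lemma}

\begin{proof}
By \eqref{sandwich} and the bound $|V|\leq Ch^3$, the Dirichlet-to-Neumann operator of the part of $\mathcal O$ beyond $t=1$ lies between $\gamma_-D$ and $\gamma_+D$, where $\gamma_\pm=1\pm Ch^2$. The metric is flat for $t\leq1$. Hence the operator of $\mathcal O$ lies between the two Fourier multipliers
\[
|l|\,\frac{\gamma_\pm+\tanh|l|}{1+\gamma_\pm\tanh|l|}=|l|+O\big(h^2|l|e^{-2|l|}\big).
\]
For $l\neq0$ both values lie in $I_l$. The claim follows from the min--max principle.
\end{proof}

\section{A two-dimensional reduction}\label{reduction}

Fix $k\neq0$ and $\lambda\in I_k$, and write $\sigma=|k|$. Let $E_k$ be the span of $\vp_k$ and $\vp_{-k}$. We will solve the Steklov equations for all other modes, leaving a condition on $E_k$. For $l\neq0$ put
\[
\kappa_l=\frac{\lambda+|l|}{\lambda-|l|}\ \text{ if }l\neq\pm k,\qquad\kappa_{\pm k}=0,\qquad\psi_l(t)=e^{|l|t}+\kappa_le^{-|l|t}.
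\]
By \eqref{gap}, $|\kappa_l|+|\partial_\lambda\kappa_l|\leq C|l|^{2N+1}$. Let $\kappa$ be the Fourier multiplier with symbol $\kappa_l$.

Let $\cH=L^2([1,4]\times\T)$. Define $\cK\colon\cH\to\cH$ and $\Phi\colon L^2_0\to\cH$ by $(\cK f)_0=(\Phi z)_0=0$ and, for $l\neq0$,
\begin{align*}
(\cK f)_l(t)&=\frac{|l|}2\int_1^4\big(e^{-|l||t-t'|}+\kappa_le^{-|l|(t+t')}\big)f_l(t')\,dt',\\
(\Phi z)_l(t)&=|l|^{1/2}h^{|l|}\psi_l(t)\,z_l .
\end{align*}
The same formulas define $\cK f$ and $\Phi z$ for $0\leq t\leq T$. Finally, set
\[
R'=(1-R\kappa h^{2D})^{-1}R,\qquad\cG=\cK+\tfrac12\Phi R'\Phi^*,\qquad\cT=(1+V\cG)^{-1}V .
\]

\begin{lemma}\label{operators}
The operators $\cK$, $R'$, $\cG$ and $\cT$ are well defined, real and self-adjoint, and the following hold.
\begin{enumerate}
\item $\cK$, $\cG$ and their $\lambda$-derivatives are $O(1)$ in norm.
\item On $[1,4]$, the function $|l|^{1/2}h^{|l|}\psi_l$ and its $\lambda$-derivative are bounded by $C(e^5h)^{|l|}$. In particular, $\Phi$ and $\partial_\lambda\Phi$ are $O(h)$. For fixed $p$, the restriction of $\Phi$ to the modes $|l|\geq p$ is $O(h^p)$.
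\item $R'-R$ is $O(h^2)$, and as a function of $R$ it is Lipschitz with constant $O(h^2)$. Also $\partial_\lambda R'=O(h^2)$.
\item If $\sigma=1$, then $\partial_\lambda\Phi=O(h^2)$ and $\partial_\lambda R'=O(h^4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Convolution with $\frac{|l|}2e^{-|l||t|}$ has norm at most one. The second term in the kernel of $\cK$ and its $\lambda$-derivative are $O(e^{-|l|})$, because $t+t'\geq2$. Part (2) follows from the polynomial bound on $\kappa_l$. That bound also shows that $\kappa h^{2D}$ and its $\lambda$-derivative are $O(h^2)$, and (3) follows from a Neumann series. This proves (1) as well, and $\cT$ exists because $V=O(h^3)$. If $\sigma=1$, then $\kappa_{\pm v}=0$ and only modes with $|l|\geq2$ depend on $\lambda$, which gives (4). Self-adjointness of $R'$ and $\cT$ comes from the identity $(1-AB)^{-1}A=A(1-BA)^{-1}$.
\end{proof}

For $a\in E_k$, put
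\[
J^0_a=\sigma^{1/2}e^{-\sigma t}a,\qquad j_a=h^\sigma\Phi R'a,\qquad J_a=J^0_a+j_a .
\]
One should think of $J^0_a$ as an incident wave and of $j_a$ as its reflection from beyond $t=T$. Define a self-adjoint operator $S=S(\lambda)$ on $E_k$ by
\begin{equation}\label{Sdef}
\ip{Sa}{a'}=h^{2\sigma}\ip{R'a}{a'}-\tfrac12\ip{\cT J_a}{J_{a'}} .
\end{equation}
Since $S$ is real, its two diagonal entries in the basis $\vp_{\pm k}$ agree. Its eigenvalues are therefore $s\pm|b|$, where
\[
s=\ip{S\vp_k}{\vp_k},\qquad b=\ip{S\vp_k}{\vp_{-k}} .
\]

\begin{proposition}\label{schur}
If $\frac{\lambda-\sigma}{\lambda+\sigma}$ equals $s(\lambda)+|b(\lambda)|$ or $s(\lambda)-|b(\lambda)|$, then $\lambda$ is a Steklov eigenvalue of $\mathcal O$.
\end{proposition}

\begin{proof}
Choose $a\neq0$ with $Sa=\frac{\lambda-\sigma}{\lambda+\sigma}a$. Put $f=\cT J_a$, extended by zero outside $[1,4]$, and set
\[
z=R'\big(h^\sigma a-\tfrac12\Phi^*f\big),\qquad J=J^0_a+\Phi z-\cK f\quad\text{on }[0,T]\times\T .
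\]
On $[1,4]$ we have $J=J_a-\cG f$, so $f=VJ$. Also $J_0=0$, and $J_l''=|l|^2(J_l+f_l)$ for $l\neq0$. Define $u$ by $u_l=|l|^{-2}J_l'$ for $l\neq0$ and $u_0(t)=\int_0^tf_0$. The formulas for $\Phi$ and $\cK$ show that $J$ and $D^{-1}\partial_tJ$ are square integrable, so $u\in H^1([0,T]\times\T)$. We have $\partial_tu=(1+V)J$ and $\partial_tJ=D^2u$. Thus $u$ is harmonic for $g_V$.

At $t=T$, in the notation \eqref{waves},
\[
D^{-1/2}\beta(T)=z,\qquad D^{-1/2}\alpha(T)=h^\sigma a+\kappa h^{2D}z-\tfrac12\Phi^*f .
\]
By the definitions of $z$ and $R'$, condition \eqref{reflect} holds. So $u$ extends harmonically to $\mathcal O$.

For $t\leq1$ we have $J_l=\sigma^{1/2}e^{-\sigma t}a_l+y_l\psi_l(t)$, where
\[
y_l=|l|^{1/2}h^{|l|}z_l-\frac{|l|}2\int e^{-|l|t}f_l(t)\,dt .
\]
If $l\neq0,\pm k$, then $\alpha_l(0)=\kappa_l\beta_l(0)$, which is \eqref{steklov}. The zero mode satisfies the Steklov condition because $J_0=u_0(0)=0$. For $l=\pm k$ we have $\alpha_l(0)=\sigma^{1/2}a_l$ and $\beta_l(0)=y_l$. For $a'\in E_k$,
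\[
\sigma^{-1/2}\sum_{l=\pm k}y_l\overline{a'_l}=h^\sigma\ip z{a'}-\tfrac12\ip f{J^0_{a'}}=\ip{Sa}{a'} .
\]
Hence $\beta_l(0)=\frac{\lambda-\sigma}{\lambda+\sigma}\alpha_l(0)$, and \eqref{steklov} holds for these modes too. Finally, $u(0,\cdot)\neq0$ because $\beta_l(0)\neq\alpha_l(0)$ whenever $a_l\neq0$.
\end{proof}

\section{Dependence on the parameters}\label{dependence}

Formula \eqref{Sdef} also makes sense at the center of $\cP$ with $R$ replaced by $R_0$. We call this the \emph{model}, and we write $S^0$, $s^0$, $b^0$ and $V^0$ for its data. The model does not involve $X$. Lemma~\ref{operators} and the upper bounds below apply to it as well.

\subsection{The scattered wave}

Two scales govern the estimates:
\[
A_k=\sigma^{1/2}e^{-\sigma-2\sqrt\sigma},\qquad B_k=\frac\sigma2\int\chi_{2k}(t)e^{-2\sigma t}\,dt=\frac\sigma2\,\widehat\chi(1)\,e^{-2\sigma-2\sqrt{2\sigma}} .
\]
Here $\widehat\chi(y)=\int\chi(t)e^{-yt}\,dt$, so $e^{-y}\leq\widehat\chi(y)\leq1$ for $y\geq0$. We will use the following without comment. For fixed $p$ and $q$,
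\begin{gather*}
\sigma^qA_k^2\leq CB_k,\qquad\sigma^qB_k\leq C,\qquad\sigma^qe^{-3\sigma}\leq CA_k^2\leq CA_k,\\
h^\sigma\leq Ch^pe^{-3\sigma}\quad\text{whenever }\sigma\geq p .
\end{gather*}
The first inequality holds because $4>2\sqrt2$.

The position and size of $\chi_\xi$ were chosen so that, with $r=|\xi|$,
\begin{equation}\label{legendre}
\begin{gathered}
\sigma^{1/2}\int\chi_\xi(t)e^{-\sigma t}\,dt=A_k\,E(r)\,\widehat\chi(\sigma/r),\\
E(r)=\exp\Big(-\frac{(\sqrt r-\sqrt\sigma)^2}{\sqrt r}\Big)\leq1 .
\end{gathered}
\end{equation}
Thus the frequencies with $r$ close to $\sigma$ scatter the mode $k$ most strongly. Bounding the integrand by its value at the left end of the support also gives
\begin{equation}\label{L2}
\|\sigma^{1/2}\chi_\xi e^{-\sigma t}\|_{L^2}^2\leq C\,r\,E(r)^2A_k^2 .
\end{equation}

For the rest of this section, $a$ and $a'$ denote elements of $\{\vp_k,\vp_{-k}\}$. Put
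\[
f_a=FJ^0_a,\qquad f'_a=VJ_a-f_a=UJ^0_a+Vj_a .
\]
By Lemma~\ref{operators}, $\|j_a\|\leq Ch^{\sigma+1}$. Since $U$ is supported in $t\geq3$, it follows that
\begin{equation}\label{fprime}
\|f'_a\|\leq Ch^5A_k,\qquad\text{and}\qquad\sigma^{n/2}\|f'_a\|\leq Ch^6A_k\ \text{ if }\sigma\geq2 .
\end{equation}

The norm of $f_a$ exceeds $h^3A_k$ by a power of $\sigma$, and this loss would be fatal in the third-order terms. Part (3) of the next lemma removes it.

\begin{lemma}\label{sources}
The following estimates hold.
\begin{enumerate}
\item $\|f_a\|\leq Ch^3\sigma^{n/2}A_k$.
\item $\|\Phi^*f_a\|\leq Ch^4A_k$, and the part of $\Phi^*f_a$ orthogonal to $\vp_{\pm v}$ has norm at most $Ch^5A_k$.
\item $\|\omega^{1/2}\cG VJ_a\|\leq Ch^3A_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $a=\vp_k$. For $l=k+\xi$ with $\xi\neq0$,
\begin{equation}\label{modes}
(f_a)_l=h^3(1+\rho_\xi)e^{i\theta_\xi}\sigma^{1/2}\chi_\xi(t)e^{-\sigma t},\qquad\|(f_a)_l\|_{L^1}\leq2h^3A_kE(r),
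\end{equation}
and $(f_a)_k=0$. We have $E(r)\leq e^{-\sqrt r/4}$ for $r\geq4\sigma$. Hence $\sum_\xi rE(r)^2\leq C\sigma^{m+1}=C\sigma^n$, and (1) follows from \eqref{L2}. By Lemma~\ref{operators}(2), $|(\Phi^*f_a)_l|\leq C(e^5h)^{|l|}h^3A_k$. This gives (2).

For (3), write $\cG VJ_a=\cK f_a+\frac12\Phi R'\Phi^*f_a+\cG f'_a$. The last two terms are $O(h^5A_k)$. To estimate the first, evaluate it at $t=1+d$ with $0<d\leq3$. The part of the kernel containing $\kappa_l$ contributes $O(e^{-|l|}h^3A_k)$ to the mode $l$, which is square summable. The other part contributes at most
\[
Ch^3A_k\,|l|\,E(r)\,e^{-|l|d_\xi},
\]
where $d_\xi$ is the distance from $1+d$ to the support of $\chi_\xi$.

If $r\geq16d^{-2}$, then $d_\xi\geq d/2$, and $\sum_l|l|^2e^{-|l|d}\leq Cd^{-m-2}$. There remain $O(d^{-2m})$ frequencies with $r<16d^{-2}$. For these we use
\[
|l|E(r)\leq(r+\sigma)E(r)\leq Cr\leq Cd^{-2}.
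\]
The middle inequality is clear if $\sigma\leq4r$, and otherwise it follows from $E(r)\leq\exp(-\sigma/(4\sqrt r))$. Altogether,
\[
\|\cK f_a(1+d,\cdot)\|_{L^2(\T)}^2\leq Ch^6A_k^2\,d^{-2m-4}.
\]
The function $\omega(1+d)\,d^{-2m-4}$ is integrable on $(0,3]$, so (3) follows.
\end{proof}

\subsection{The expansion at $\lambda=\sigma$}

\begin{proposition}\label{expansion}
Let $\lambda=\sigma$. There are numbers $\nu_k$ with $cA_k^2\leq\nu_k\leq CA_k^2$, independent of the point of $\cP$ and of $X$, such that
\begin{equation}\label{mean}
s-s^0=\begin{cases}
-h^8\nu_k\cos c_k+O(h^{8.5}A_k^2),&\sigma\geq6,\\
\tau_\sigma+O(h^{8.8}),&2\leq\sigma\leq5,\\
h^2(e^{-2\delta}-1)p_0+O(h^{7.8}),&\sigma=1 .
\end{cases}
\end{equation}
For all $k$,
\begin{equation}\label{split}
|b|-|b^0|=h^3B_k\,\rho_{2k}+O(h^6\sigma^nA_k^2),\qquad|b^0|\geq ch^3B_k .
\end{equation}
Moreover, $\|S^0\|\leq Ch^3B_k$ if $\sigma\geq2$, and $\|S^0\|\leq Ch^2$ if $\sigma=1$.
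\end{proposition}

\begin{proof}
Since $\cT=V-V\cG V+V\cG\cT\cG V$, we have $\ip{Sa}{a'}=S_1+\dots+S_5$, where
\begin{align*}
S_1&=h^{2\sigma}\ip{R'a}{a'},\\
S_2&=-\tfrac12\ip{VJ^0_a}{J^0_{a'}},\\
S_3&=-\tfrac12\big(\ip{VJ^0_a}{j_{a'}}+\ip{Vj_a}{J^0_{a'}}+\ip{Vj_a}{j_{a'}}\big),\\
S_4&=\tfrac12\ip{\cG VJ_a}{VJ_{a'}},\\
S_5&=-\tfrac12\ip{\cT\cG VJ_a}{\cG VJ_{a'}} .
\end{align*}
We write $\Delta$ for the difference between a quantity and its value in the model.

\emph{The term $S_1$.} We have $S_1=O(h^{2\sigma})$. By \eqref{Rclose} and Lemma~\ref{operators}(3), $\Delta R'=R-R_0+O(h^{7.5})$. Thus $\Delta S_1=O(h^{9.5}A_k^2)$ if $\sigma\geq2$. If $\sigma=1$, then $\Delta S_1=O(h^{7.5})$, and on the diagonal
\[
\Delta S_1=h^2(e^{-2\delta}-1)p_0+O(h^{9.5}).
\]

\emph{The term $S_2$.} On the diagonal, $S_2=-\frac\sigma2\int Ue^{-2\sigma t}\,dt$. This is $O(h^{8.5}A_k^2)$ for every $k$. By \eqref{dual} it equals $\tau_\sigma$ for $2\leq\sigma\leq5$. For $a=\vp_k$ and $a'=\vp_{-k}$,
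\[
S_2=-h^3B_k(1+\rho_{2k})e^{-i\theta_{2k}} .
\]

\emph{The term $S_3$.} We have $S_3=O(h^{\sigma+4})$, which is $O(h^{10}A_k^2)$ if $\sigma\geq6$. Now let $\sigma\leq5$. Replacing $j_a$ and $j_{a'}$ by their model values changes $S_3$ by $O(h^{\sigma+9.5})$. Write $V-V^0=V'+V''$, where $V'$ contains the frequencies $|\xi|\geq7$ and $V''$ the rest. The phases in $V''$ vanish by \eqref{phases}, so $V''=O(h^{5.8})$, and its contribution is $O(h^{\sigma+6.8})$.

The function $V'$ is $O(h^3)$. The product $V'J^0_a$ contains only modes with $|l|\geq7-\sigma$, and on these $j_{a'}$ is $O(h^7)$. In $\ip{V'j_a}{j_{a'}}$, two modes of length at most $3$ cannot interact, so this term is $O(h^{3+2\sigma+5})$. Thus $V'$ contributes $O(h^{10})$. We conclude that
\[
\Delta S_3=O(h^{8.8}A_k^2)\ \text{ if }\sigma\geq2,\qquad\Delta S_3=O(h^{7.8})\ \text{ if }\sigma=1 .
\]

\emph{The term $S_4$.} By \eqref{fprime} and Lemma~\ref{sources}(1), $S_4=O(h^6\sigma^nA_k^2)$. More precisely,
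\begin{equation}\label{S4}
S_4=\tfrac12\ip{\cK f_a}{f_{a'}}+\tfrac14\ip{R'\Phi^*f_a}{\Phi^*f_{a'}}+\begin{cases}O(h^9A_k^2),&\sigma\geq2,\\O(h^8),&\sigma=1 .\end{cases}
\end{equation}
Take $a=a'=\vp_k$. The operator $\cK$ preserves each Fourier mode. So by \eqref{modes} and \eqref{L2},
\[
\tfrac12\ip{\cK f_a}{f_a}=h^6\sum_{\xi\neq0}(1+\rho_\xi)^2M_\xi,\qquad|M_\xi|\leq C|\xi|A_k^2,
\]
where the $M_\xi$ do not depend on the parameters. The phases have disappeared from this term. Since $\sum_\xi|\xi||\rho_\xi|\leq Ch^{2.8}$, it differs from its model value by $O(h^{8.8}A_k^2)$.

By Lemma~\ref{sources}(2), the second term in \eqref{S4} is $O(h^8A_k^2)$. For $\sigma\geq2$ we compute it. We have
\[
(\Phi^*f_a)_{\pm v}=h^4(1+\rho_{k\mp v})e^{-i\theta_{k\mp v}}\,w_\pm,\qquad w_\pm=\sigma^{1/2}\int\chi_{k\mp v}\,\psi_v\,e^{-\sigma t}\,dt .
\]
Here $\kappa_v=\frac{\sigma+1}{\sigma-1}\in[1,3]$, so $\psi_v$ lies between two positive constants on $[1,4]$. For $r=|k\mp v|$ we have $r\geq1$ and $|r-\sigma|\leq1$. Hence $E(r)\geq e^{-1}$ and $\sigma/r\leq2$, and \eqref{legendre} gives $cA_k\leq w_\pm\leq CA_k$. Now use $R'=R_0+O(h^2)$ and discard the other modes of $\Phi^*f_a$. The second term in \eqref{S4} becomes
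\[
\frac{h^8}4\Big(p_0(w_+^2+w_-^2)-2q_0w_+w_-\cos(\theta_{k+v}-\theta_{k-v})\Big)+O(h^9A_k^2).
\]
Put $\nu_k=\frac12q_0w_+w_-$. By \eqref{phases}, the argument of the cosine is $c_k$ if $\sigma\geq6$, and it is $0$ if $2\leq\sigma\leq5$. In the model $\cos c_k=0$. So on the diagonal,
\[
\Delta S_4=\begin{cases}-h^8\nu_k\cos c_k+O(h^{8.8}A_k^2),&\sigma\geq6,\\O(h^{8.8}),&2\leq\sigma\leq5,\\O(h^8),&\sigma=1 .\end{cases}
\]

\emph{The term $S_5$.} By \eqref{weight}, $V=h^3\omega^{1/2}Z\omega^{1/2}$ with $Z$ a bounded function. Then
\[
\cT=h^3\omega^{1/2}\big(1+h^3Z\omega^{1/2}\cG\omega^{1/2}\big)^{-1}Z\,\omega^{1/2}.
\]
Lemma~\ref{sources}(3) now gives $S_5=O(h^9A_k^2)$.

Adding the five diagonal terms proves \eqref{mean}. The upper bounds on $\|S^0\|$ follow from the size estimates above.

We turn to \eqref{split}. For $\sigma\geq3$, all terms except $S_2$ are $O(h^6\sigma^nA_k^2)$. Hence
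\[
b=-h^3B_k(1+\rho_{2k})e^{-i\theta_{2k}}+O(h^6\sigma^nA_k^2),
\]
and \eqref{split} follows. For $\sigma=1$ or $2$ we have $\theta_{2k}=0$, and the estimates above give
\[
b-b^0=-h^3B_k\rho_{2k}+O(h^6)=O(h^{5.8}).
\]
Also $b^0=-q_0h^2+O(h^3)$ if $\sigma=1$, and $b^0=-B_kh^3+O(h^4)$ if $\sigma=2$. In both cases $|b^0|\geq ch^3$ and $b^0/|b^0|=-1+O(h)$. Therefore
\[
|b|-|b^0|=-\operatorname{Re}(b-b^0)+O(h|b-b^0|)+O(h^{-3}|b-b^0|^2)=h^3B_k\rho_{2k}+O(h^6).
\]
This completes the proof.
\end{proof}

\subsection{Dependence on $\lambda$}

\begin{lemma}\label{lambda}
For $\lambda\in I_k$, both $\|\partial_\lambda S\|$ and $\|\partial_\lambda S^0\|$ are $O(h^6\sigma^nA_k^2)$.
\end{lemma}

\begin{proof}
We have $\partial_\lambda\cT=-\cT(\partial_\lambda\cG)\cT$. Differentiating \eqref{Sdef} gives
\begin{align*}
\ip{\partial_\lambda Sa}{a'}={}&h^{2\sigma}\ip{\partial_\lambda R'a}{a'}+\tfrac12\ip{(\partial_\lambda\cG)\cT J_a}{\cT J_{a'}}\\
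&-\tfrac12\ip{\partial_\lambda j_a}{\cT J_{a'}}-\tfrac12\ip{\cT J_a}{\partial_\lambda j_{a'}} .
\end{align*}
By \eqref{fprime} and Lemma~\ref{sources}(1), $\|\cT J_a\|\leq2\|VJ_a\|\leq Ch^3\sigma^{n/2}A_k$. By Lemma~\ref{operators},
\[
\|\partial_\lambda j_a\|\leq Ch^3A_k,\qquad h^{2\sigma}\|\partial_\lambda R'\|\leq Ch^6A_k^2 .
\]
Part (4) of that lemma is used here when $\sigma=1$. The claim follows.
\end{proof}

\section{Infinitely many orbifold homeomorphism types}\label{infinitetypes}

We can now define the spectrum $\Sigma$. By Proposition~\ref{expansion} and Lemma~\ref{lambda}, throughout $I_k$ we have
\begin{equation}\label{S0}
\|S^0(\lambda)\|\leq Ch^3B_k\ \text{ if }\sigma\geq2,\qquad\|S^0(\lambda)\|\leq Ch^2\ \text{ if }\sigma=1 .
\end{equation}
At the two endpoints of $I_k$, the function $\frac{\lambda-\sigma}{\lambda+\sigma}$ has opposite signs and absolute value at least $c\sigma^{-N-1}$. This exceeds the bounds in \eqref{S0}. By the intermediate value theorem we can choose $\Lambda_k^\pm=\Lambda_{-k}^\pm\in I_k$ with
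\begin{equation}\label{target}
s^0(\Lambda_k^\pm)\pm|b^0(\Lambda_k^\pm)|=\frac{\Lambda_k^\pm-\sigma}{\Lambda_k^\pm+\sigma} .
\end{equation}
Let $\Sigma=(\mu_j)$ be the nondecreasing sequence consisting of $0$ and of the two numbers $\Lambda_k^\pm$ for each pair $\pm k$. It depends on $h$, but not on any cap.

The following statement contains Theorem~\ref{intro-main}. It shows in addition that all sequences sufficiently close to $\Sigma$ have the same property.

\begin{theorem}\label{maintheorem}
Let $n\geq3$ and $\ve>0$. If $Y$ is close enough to the flat cylinder and $h$ is small enough, then there is $\ve'>0$ with the following property. Let $X$ be any cap. Let $(\mu'_j)$ be any nondecreasing sequence with $\mu'_0=0$ and $|\mu'_j-\mu_j|\leq\ve'e^{-3\mu_j}$ for all $j$. Then for some point of $\cP$, the orbifold $\mathcal O=W\cup X$ has Steklov spectrum $(\mu'_j)$. Moreover $|\sec|\leq\ve$ on $W$, and the volume and diameter of $W$ are bounded independently of $X$.
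\end{theorem}

\begin{proof}
The statements about the geometry of $W$ hold at every point of $\cP$, by the construction in Section~\ref{collars}.

Choose $\ve'$ so small that the nonzero $\mu'_j$ can be labelled $\lambda_k^\pm$ with $|\lambda_k^\pm-\Lambda_k^\pm|\leq h^9A_k^2$. By \eqref{S0} and \eqref{target},
\[
|\lambda_k^\pm-\sigma|\leq Ch^3\sigma B_k\ \text{ if }\sigma\geq2,\qquad|\lambda_k^\pm-\sigma|\leq Ch^2\ \text{ if }\sigma=1 .
\]
The same bounds hold for $\Lambda_k^\pm$. In particular, $\lambda_k^\pm\in I_k$. Put $\epsilon_k=h^9A_k^2$ if $\sigma\geq2$, and $\epsilon_k=h^8$ if $\sigma=1$. By Lemma~\ref{lambda}, moving $\lambda$ from $\sigma$ to $\lambda_k^\pm$ or to $\Lambda_k^\pm$ changes $S$ and $S^0$ by $O(\epsilon_k)$. So \eqref{target} gives
\begin{equation}\label{target2}
\frac{\lambda_k^\pm-\sigma}{\lambda_k^\pm+\sigma}=s^0(\sigma)\pm|b^0(\sigma)|+O(\epsilon_k).
\end{equation}
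Since $|b^0(\sigma)|\geq ch^3B_k$, we see that $\lambda_k^+\neq\lambda_k^-$.

Fix $X$, and define continuous functions on $\cP$ by
\[
G_k^\pm=s(\lambda_k^\pm)\pm|b(\lambda_k^\pm)|-\frac{\lambda_k^\pm-\sigma}{\lambda_k^\pm+\sigma} .
\]
By \eqref{target2}, with the right-hand sides below evaluated at $\lambda=\sigma$,
\[
\tfrac12(G_k^+-G_k^-)=|b|-|b^0|+O(\epsilon_k),\qquad\tfrac12(G_k^++G_k^-)=s-s^0+O(\epsilon_k).
\]
We check the signs of these functions on the faces of $\cP$, using Proposition~\ref{expansion}. The error terms there are uniform in all the other coordinates.

On the faces where $|\rho_{2k}|=h^{2.8}\sigma^{-n-1}$, the leading term in \eqref{split} has size $h^{5.8}\sigma^{-n-1}B_k$. Since $\sigma^{2n+1}A_k^2\leq CB_k$, it dominates the errors for all $k$ at once. So $G_k^+-G_k^-$ has the sign of $\rho_{2k}$ there.

For $G_k^++G_k^-$ we use \eqref{mean}.
\begin{enumerate}
\item If $\sigma\geq6$, the leading term is $-h^8\nu_k$ on the face $c_k=0$ and $h^8\nu_k$ on the face $c_k=\pi$. The error is $O(h^{8.5}A_k^2)$, and $\nu_k\geq cA_k^2$.
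\item If $2\leq\sigma\leq5$, the leading term is $\pm h^{8.5}$ on the faces $\tau_\sigma=\pm h^{8.5}$. The error is $O(h^{8.8})$.
\item If $\sigma=1$, the leading term is $\mp2p_0h^{7.5}$ on the faces $\delta=\pm h^{5.5}$. The error is $O(h^{7.8})$. In this case we change the sign of the function.
\end{enumerate}

Thus we have matched the coordinates of $\cP$ with the functions $G_k^+-G_k^-$ and $\pm(G_k^++G_k^-)$ as Lemma~\ref{miranda} requires. The required smallness of $h$ does not depend on $k$ or $X$. Hence there is a point of $\cP$ at which all the $G_k^\pm$ vanish. By Proposition~\ref{schur}, each $\lambda_k^\pm$ is a Steklov eigenvalue of the corresponding orbifold $\mathcal O$. The two numbers $\lambda_k^\pm$ are distinct and lie in $I_k$. By Lemma~\ref{counting} they are simple eigenvalues, and there are no others except $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro-all}]
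Identify the boundary with $\T$, and choose a Riemannian metric that is a product near the boundary. This makes the orbifold a cap $X$. The orbifold $W\cup X$ is diffeomorphic to $X$, so Theorem~\ref{intro-main} gives the required metric. For the last statement, compare the manifold $D^2\times T^{n-2}$ with its interior connected sum with any closed connected singular $n$-orbifold.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro-infinite}]
By Theorem~\ref{intro-main}, it is enough to construct caps with these properties.

Let $P$ be the torus $T^n$ for (1). For (2) let $P$ be the orbifold $T^n/\{\pm1\}$, which has $2^n$ singular points, all isolated. Remove two nonsingular balls from $P$ and one ball from $D^2\times T^{n-2}$. Give these two pieces, and a ball, fixed metrics that are products over the unit sphere near each spherical boundary component. Choose the metric to be a product over $\T$ near the torus. Attach a chain of $j$ copies of the punctured $P$ to the punctured $D^2\times T^{n-2}$, and close the chain with the ball. The curvature of the resulting cap is bounded independently of $j$. Its first Betti number is at least $nj$ in case (1), and it has $2^nj$ singular points in case (2).

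For (3), fix a smooth function $w$ on $[0,\infty)$ that is positive for $y>0$, equals $y$ near $0$, and equals $e^y$ for $y\geq1$. For each integer $p\geq3$, consider the metric
\[
dy^2+p^{-2}w(y)^2\,d\phi^2,\qquad0\leq y\leq\log p,\quad\phi\in\R/2\pi\Z .
\]
It defines a Riemannian orbifold disk with one cone point, of order $p$. Its curvature $-w''/w$ and its area are bounded independently of $p$. In the coordinate $y'=y-\log p$, the metric near the boundary is $dy'^2+e^{2y'}d\phi^2$, which does not depend on $p$. Take the product with a fixed flat $T^{n-2}$. Then attach a fixed cylinder whose metric interpolates between this end and a product over $\T$. The result is a cap with isotropy group $\Z/p\Z$, and with curvature and volume bounded independently of $p$.
\end{proof}

\begin{remark}
The diameters of these orbifolds are unbounded. This is exactly the point at which the proofs in \cite{BPP}, \cite{Pr} and \cite{H} break down for the Steklov spectrum, since they begin by deducing a diameter bound from the Laplace spectrum. Our construction, in turn, relies on the exponential decay of high Steklov eigenfunctions away from the boundary. It says nothing about the corresponding questions for the Laplacian on closed orbifolds.
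\end{remark}

\begin{thebibliography}{99}

\bibitem{ADGHRS} T. Arias-Marco, E. B. Dryden, C. S. Gordon, A. Hassannezhad, A. Ray and E. Stanhope, \emph{Spectral geometry of the Steklov problem on orbifolds}, arXiv:1609.05142.

\bibitem{BPP} R. Brooks, P. Perry and P. Petersen, \emph{Compactness and finiteness theorems for isospectral manifolds}, J. Reine Angew. Math. \textbf{426} (1992), 67--89.

\bibitem{Ch} J. Cheeger, \emph{Finiteness theorems for Riemannian manifolds}, Amer. J. Math. \textbf{92} (1970), 61--74.

\bibitem{CGGS} B. Colbois, A. Girouard, C. Gordon and D. Sher, \emph{Some recent developments on the Steklov eigenvalue problem}, Rev. Mat. Complut. \textbf{37} (2024), 1--161. Question numbers refer to arXiv:2212.12528.

\bibitem{CGH} B. Colbois, A. Girouard and A. Hassannezhad, \emph{The Steklov and Laplacian spectra of Riemannian manifolds with boundary}, arXiv:1810.00711.

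\bibitem{GPPS} A. Girouard, L. Parnovski, I. Polterovich and D. A. Sher, \emph{The Steklov spectrum of surfaces: asymptotics and invariants}, Math. Proc. Cambridge Philos. Soc. \textbf{157} (2014), 379--389.

\bibitem{GGK} K. Gittins, C. Gordon, M. Khalile, I. Membrillo Solis, M. Sandoval and E. Stanhope, \emph{Do the Hodge spectra distinguish orbifolds from manifolds? Part 1}, arXiv:2106.07882.

\bibitem{GHW} C. Gordon, P. Herbrich and D. Webb, \emph{Robin and Steklov isospectral manifolds}, arXiv:1808.10741.

\bibitem{GPW} K. Grove, P. Petersen and J.-Y. Wu, \emph{Geometric finiteness theorems via controlled topology}, Invent. Math. \textbf{99} (1990), 205--213.

\bibitem{H} J. Harvey, \emph{Equivariant Alexandrov geometry and orbifold finiteness}, J. Geom. Anal. \textbf{26} (2016); arXiv:1401.0531.

\bibitem{HST} T. Hu, J. Shi and Q. Tang, \emph{Strictly convex Steklov-isospectral plane domains}, arXiv:2608.10557.

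\bibitem{J} P. Jammes, \emph{Prescription du spectre de Steklov dans une classe conforme}, arXiv:1209.4571.

\bibitem{K} V. Kapovitch, \emph{Perelman's stability theorem}, Surveys in Differential Geometry XI, International Press, 2007, 103--136.

\bibitem{MT} H. P. McKean and E. Trubowitz, \emph{Hill's operator and hyperelliptic function theory in the presence of infinitely many branch points}, Comm. Pure Appl. Math. \textbf{29} (1976), 143--226.

\bibitem{Mi} C. Miranda, \emph{Un'osservazione su un teorema di Brouwer}, Boll. Un. Mat. Ital. (2) \textbf{3} (1940), 5--7.

\bibitem{Pr} E. Proctor, \emph{Orbifold homeomorphism finiteness based on geometric constraints}, Ann. Global Anal. Geom. \textbf{41} (2012); arXiv:1106.2724.

\bibitem{St} E. Stanhope, \emph{Spectral bounds on orbifold isotropy}, Ann. Global Anal. Geom. \textbf{27} (2005), 355--375.

\end{thebibliography}

\end{document}
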